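\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\HI}{\mathbf{HI}}
\newcommand{\PST}{\mathbf{PST}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\eff}{{\operatorname{eff}}}
\newcommand{\Nis}{{\operatorname{Nis}}}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\newcommand{\pd}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
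\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{constr}[lemma]{Construction}
\newtheorem{para}[lemma]{}
\numberwithin{equation}{section}

\begin{document}
\title[Somekawa's $K$-groups and weak approximation]
{Somekawa's $K$-groups and weak approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn and Yamazaki identified the Somekawa $K$-group of a finite family of
homotopy invariant Nisnevich sheaves with transfers over a perfect field with a
group of morphisms in Voevodsky's category of motives. We give a short proof of
their theorem in its full generality. Its hard half, the injectivity, comes down
to weak approximation and one identity in $K_2$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\begin{para}
Let $k$ be a perfect field and let $\sF_1,\dots,\sF_n$ be homotopy invariant
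Nisnevich sheaves with transfers over $k$. This note gives a short proof of the
isomorphism
\begin{equation}\label{eq:main}
K(k;\sF_1,\dots,\sF_n)\iso
\Hom_{\DM_-^\eff}(\Z,\sF_1[0]\otimes\dots\otimes\sF_n[0])
\end{equation}
of Kahn and Yamazaki \cite[Th.~11.12]{ky}. The source is the $K$-group of
Somekawa type, recalled in Definition \ref{d:K}, and $\DM_-^\eff$ is the category
of effective motivic complexes of \cite{voetri}.
\end{para}

\begin{para}
For semi-abelian varieties the source of \eqref{eq:main} goes back to Kato and
Somekawa \cite{somekawa}, and Somekawa predicted a motivic description of it.
Before \cite{ky}, groups of this kind had been compared with algebraic cycles by
Raskind--Spie\ss\ \cite{rs} and Akhtar \cite{akhtar}, and with motives, in the
case of Jacobians, by Mochizuki \cite{mochi}. Afterwards, Ivorra--R\"ulling
\cite{ir} and R\"ulling--Sugiyama--Yamazaki \cite{rsy} extended the presentation
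of the target by relations ``of geometric type'' to function fields and to
presheaves with modulus. For the comparison with Somekawa's own relations in
general, we know of no earlier proof other than that of \cite{ky}.
\end{para}

\begin{para}
Both sides of \eqref{eq:main} are quotients of the Mackey product of the $\sF_i$.
On either side, a relation comes from a proper curve $C$, a rational function $h$
and rational sections $g_i$ of the $\sF_i$. On the left, no two of the $g_i$ may
have a common pole. On the right common poles are allowed, but $h$ must equal $1$
at every pole. The difficulty is to deduce the relations of the second kind from
those of the first.

Kahn and Yamazaki do so in \cite[\S\S 7--11]{ky}. They introduce a third group
$\tilde K$, presented by Steinberg relations, and compute it for a class of tori
by means of Somekawa's theorem on Milnor $K$-theory. After a reduction to
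``curve-like'' sheaves, they construct residue maps on $\tilde K$ which make
sense at common poles, and check them against transfers and Steinberg relations.
Reciprocity for these residues is then proved by a general position argument over
infinite fields, and by a transfer argument over finite fields.
\end{para}

\begin{para}
Our proof never defines a residue at an arbitrary common pole. We allow a common
pole only at a \emph{null} point, that is, a point where $h=1$ or where one of
the $g_i$ is regular with value $0$, and we let such a point contribute $0$. The
resulting class of data contains both kinds of relations. The main observation is
that one can move the poles of one section off the poles of all the others
\emph{without leaving this class}. The move is the identity
\[
\Bigl\{h,\frac1{1-t}\Bigr\}=\Bigl\{ht^N,\frac{1-ht^N}{1-t}\Bigr\}
\]
in $K_2^M$, for a function $t$ supplied by weak approximation. Once each section
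has been moved, only Somekawa relations are left.

This argument, given in \S\S\ref{s:move}--\ref{s:main}, takes the place of
\cite[\S\S 7--11]{ky}. It needs no auxiliary $K$-group, no reduction to special
sheaves and no appeal to Somekawa's theorem, and it is the same for finite and
infinite fields.
\end{para}

\begin{para}
No result of \cite{ky} is assumed: \S\S\ref{s:mack}--\ref{s:rel} construct the
map \eqref{eq:main} and find generators of its kernel. Besides Voevodsky's
foundations, we use the fact that a homotopy invariant sheaf with transfers
defines a cycle module (Theorem \ref{t:deglise}). This fact, which is also
invoked in \cite[\S 4]{ky}, concerns one sheaf at a time and provides the local
symbols needed to define the source of \eqref{eq:main}.
\end{para}

\subsection*{Acknowledgements}
The plan of \S\S\ref{s:mack}--\ref{s:rel} is that of Kahn and Yamazaki, and
Propositions \ref{p:map} and \ref{p:geom} are proved by condensed forms of their
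arguments. Two further ideas are theirs: to remove a pole with a section coming
from a torus \cite[Lemma 11.4]{ky}, and to separate supports with the Steinberg
relation \cite[Lemmas 7.3 and 7.4]{ky}. They trace their use of that relation to
\cite[Th.~1.4]{somekawa}. The identity displayed above is a formal consequence of
it, of a familiar kind. What we add is the class of data of Definition
\ref{d:adm}, and the congruences of Lemma \ref{l:move} which make this class
stable under moving.

\section{Mackey products and motives}\label{s:mack}

\begin{para}
We write $\Cor$ for the category of finite correspondences between smooth
$k$-schemes, $\PST$ for that of presheaves with transfers, and $\HI_\Nis$ for
that of homotopy invariant Nisnevich sheaves with transfers \cite{voetri}. The
presheaf represented by $X$ is $L(X)$, and ${}^tp$ is the transposed graph of a
finite surjective morphism $p$. Presheaves are evaluated on function fields and
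local rings by passing to the limit. A finite extension $E'/E$ gives a
restriction $a\mapsto a|_{E'}$ and a transfer $\Tr_{E'/E}$, with
$\Tr_{E'/E}(a|_{E'})=[E':E]a$.

We fix $n\ge1$ and $\sF_1,\dots,\sF_n\in\HI_\Nis$. As a model of the affine line
we take $I=\P^1\setminus\{1\}$, with its two points
$i_0,i_\infty:\Spec k\to I$.
\end{para}

\begin{para}
Let $M$ be the value at $k$ of the \emph{Mackey product} of the $\sF_i$. This is
the abelian group generated by symbols $\la a_1,\dots,a_n\ra_E$, with $E/k$
finite and $a_i\in\sF_i(E)$, subject to additivity in each $a_i$ and to the
\emph{projection formula}
\begin{equation}\label{eq:proj}
\la a_1,\dots,\Tr_{E'/E}b,\dots,a_n\ra_E
=\la a_1|_{E'},\dots,b,\dots,a_n|_{E'}\ra_{E'}
\end{equation}
for every $k$-embedding $E\to E'$, every place $i$ and every $b\in\sF_i(E')$.
\end{para}

\begin{para}\label{s:P}
Put $\sP=\sF_1\otimes_\PST\dots\otimes_\PST\sF_n$. The tensor product of $\PST$
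extends the product of schemes by colimits, so $\sP(X)$ has the following
presentation (see \cite[\S 2]{sv}). The generators are the elements
$(\gamma;a_1,\dots,a_n)=\gamma^*(a_1\boxtimes\dots\boxtimes a_n)$, where the
$X_i$ are smooth, $a_i\in\sF_i(X_i)$ and $\gamma\in\Cor(X,\prod X_i)$. The
relations are additivity in each of the $n+1$ entries, the equalities
\begin{equation}\label{eq:coend}
((\phi\times1)\circ\gamma;b,a_2,\dots,a_n)=(\gamma;\phi^*b,a_2,\dots,a_n)
\end{equation}
for $\phi\in\Cor(X_1,Y)$ and $b\in\sF_1(Y)$, and their analogues in the other
places. When $\gamma$ is the diagonal $\delta:X\to X^n$, we write
$a_1\otimes\dots\otimes a_n$.

The tensor product $\sH$ of the $\sF_i$ in $\HI_\Nis$ is the Nisnevich sheaf
associated to $X\mapsto\Coker(i_0^*-i_\infty^*:\sP(X\times I)\to\sP(X))$.
\end{para}

\begin{lemma}\label{l:mack}
The rule $\la a_1,\dots,a_n\ra_E\mapsto\Tr_{E/k}(a_1\otimes\dots\otimes a_n)$
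defines an isomorphism $M\iso\sP(k)$. If $x$ is a closed point of $\prod X_i$,
with projections $x_i:\Spec k(x)\to X_i$, the inverse sends $(x;a_1,\dots,a_n)$
to $\la x_1^*a_1,\dots,x_n^*a_n\ra_{k(x)}$.
\end{lemma}

\begin{proof}
For a morphism $p:T'\to T$ between spectra of finite extensions of $k$, we have
\begin{equation}\label{eq:diag}
({}^tp\times1)\circ\delta=(1,p)\circ{}^tp\quad\text{in }\Cor(T,T'\times T),
\end{equation}
both sides being the cycle $(p,1,p)(T')$. This gives the projection formula in
$\sP$, so our map is well defined.

Define $\sigma$ on the generators of $\sP(k)$ by the proposed formula for the
inverse, extended linearly to $0$-cycles. If $q=(q_i):\Spec E\to\prod X_i$ has
image $x$, with $E/k$ finite, then $q_*[\Spec E]=[E:k(x)]x$. Hence, by
\eqref{eq:proj},
\begin{equation}\label{eq:sigma}
\sigma(q_*[\Spec E];a_1,\dots,a_n)=\la q_1^*a_1,\dots,q_n^*a_n\ra_E.
\end{equation}
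Let us check that $\sigma$ respects \eqref{eq:coend} when $\gamma$ is a closed
point $x$. Write $\phi\circ x_1=\sum_jm_j\,y_j\circ{}^tp_j$, with $m_j\in\Z$,
$p_j:\Spec E_j\to\Spec k(x)$ and $y_j:\Spec E_j\to Y$. By \eqref{eq:diag},
\[
(\phi\times1)\circ x=\sum_jm_j\,(y_j,x_2p_j,\dots,x_np_j)_*[\Spec E_j].
\]
By \eqref{eq:sigma} and \eqref{eq:proj}, $\sigma$ sends the left hand side of
\eqref{eq:coend} to
\[
\sum_jm_j\la y_j^*b,p_j^*x_2^*a_2,\dots,p_j^*x_n^*a_n\ra_{E_j}
=\la x_1^*\phi^*b,x_2^*a_2,\dots,x_n^*a_n\ra_{k(x)},
\]
as required. So $\sigma$ is defined on $\sP(k)$, and the two maps are inverse to
each other on generators.
\end{proof}

\begin{lemma}\label{l:dm}
The target of \eqref{eq:main} and the group $\sH(k)$ are both canonically
isomorphic to $\Coker(i_0^*-i_\infty^*:\sP(I)\to\sP(k))$.
\end{lemma}

\begin{proof}
Every Nisnevich covering of $\Spec k$ has a section. So evaluation at $k$ is
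exact on sheaves and is unaffected by sheafification, which settles the case of
$\sH(k)$. By construction \cite[\S 3.2]{voetri},
$\sF_1[0]\otimes\dots\otimes\sF_n[0]$ is the Suslin complex $C_*(R)$, where $R$
is the tensor product of the canonical left resolutions of the presheaves $\sF_i$
by sums of representable ones. The target of \eqref{eq:main} is the $0$-th
Nisnevich hypercohomology group of $\Spec k$ with coefficients in $C_*(R)$, hence
is the cokernel of $R_1(k)\oplus R_0(I)\to R_0(k)$. Finally
$\Coker(R_1\to R_0)=\sP$ in $\PST$, since $\otimes_\PST$ is right exact.
\end{proof}

\section{Cycle modules and local symbols}\label{s:loc}

\begin{para}
A \emph{curve} is a smooth proper connected curve over $k$, not necessarily
geometrically connected. Its \emph{points} are its closed points. For a rational
function $h$, the equation $h(c)=1$ means $v_c(h-1)>0$.

Let $\sG\in\HI_\Nis$. For $r\ge0$, put $\sG_r=\G_m^{\otimes r}\otimes\sG$ (tensor
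product in $\HI_\Nis$), and let $\sG_{-r}$ be Voevodsky's $r$-fold contraction of
$\sG$. We quote the following theorem from \cite[\S\S 1 and 3]{deglise}; it rests
on the cancellation theorem \cite{voecan}.
\end{para}

\begin{theorem}[D\'eglise]\label{t:deglise}
The groups $\sG_r(E)$, for $r\in\Z$ and $E/k$ finitely generated, form a cycle
module in the sense of Rost \cite{rost}. Its restrictions and corestrictions are
the restrictions and transfers of the sheaves $\sG_r$, and $\{h\}g=h\otimes g$
for $h\in E^*$, $g\in\sG(E)$. Restriction to generic points identifies $\sG_*$
with the presheaf $A^0(-,\sG_*)$ of unramified elements.
\end{theorem}

\begin{para}\label{s:rules}
Here is what we use of this structure. Let $C$ be a curve with function field
$K$, and let $C'\to C$ be a finite \'etale morphism of curves, with $K'=k(C')$.
Each $c\in C$ has a residue map $\pd_c:\sG_r(K)\to\sG_{r-1}(k(c))$. For
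$h\in K^*$, $a\in\sG_r(K)$ and $b\in\sG_r(K')$, the following rules hold.
\begin{itemize}
\item[(C1)] $\sG_*(K)$ is a graded left $K_*^M(K)$-module, compatibly with
restriction, and $\Tr_{K'/K}(\{h\}b)=\{h\}\Tr_{K'/K}b$.
\item[(C2)] If $h$ is a unit at $c$, then $\pd_c(\{h\}a)=-\{h(c)\}\pd_ca$.
\item[(C3)] $\sG_r(\sO_{C,c})$ maps isomorphically onto the kernel of $\pd_c$.
If $a$ lies in this kernel and $a(c)\in\sG_r(k(c))$ is its pull-back to $c$, then
$\pd_c(\{h\}a)=v_c(h)a(c)$.
\item[(C4)] If $y\in C'$ lies above $c$, then $\pd_y(a|_{K'})=(\pd_ca)|_{k(y)}$.
Moreover, $\pd_c\Tr_{K'/K}b=\sum_{y\mapsto c}\Tr_{k(y)/k(c)}\pd_yb$.
\item[(C5)] Almost all $\pd_ca$ are zero, and
$\sum_{c\in C}\Tr_{k(c)/k}\pd_ca=0$.
\end{itemize}
In \cite{rost}, (C1) is D3, R2a and R2b; (C2) is R3e; (C4) is R3a and R3b; and
(C5) is (FD) and (RC) of \S 2. The formula in (C3) is the description of
pull-back to a point as a specialization \cite[\S 12]{rost}.
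\end{para}

\begin{defn}\label{d:symbol}
The \emph{local symbol} of $g\in\sG(K)$ and $h\in K^*$ at $c$ is the residue of
their product, as in \cite[4.9]{ky}:
\[\pd_c(g,h)=\pd_c(\{h\}g)\in\sG(k(c)).\]
We say that $g$ is \emph{regular} at $c$ if $\pd_cg=0$, and that $c$ is a
\emph{pole} of $g$ otherwise. We say that $g$ \emph{vanishes} at $c$ if it is
regular at $c$ and $g(c)=0$. By (C2) and (C3),
\begin{equation}\label{eq:null}
\pd_c(g,h)=0\quad\text{if $h(c)=1$ or if $g$ vanishes at $c$.}
\end{equation}
\end{defn}

\begin{lemma}\label{l:van}
a) Let $\chi\in\sG_{-1}(C)$ and $x\in K^*$. The section $\{x\}\chi\in\sG(K)$ is
regular at $c$ if $v_c(x)=0$, and it vanishes at $c$ if $x(c)=1$.\\
b) If $b\in\sG(K')$ vanishes at all points above $c$, then $\Tr_{K'/K}b$ vanishes
at $c$.
\end{lemma}

\begin{proof}
Regularity follows from (C3) in a) and from (C4) in b). Let $\pi$ be a
uniformizer at $c$. In a), the value at $c$ is
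$\pd_c(\{\pi,x\}\chi)=-\pd_c(\{x\}\{\pi\}\chi)$, which is $0$ by (C2) if
$x(c)=1$. In b), it is $\sum_{y\mapsto c}\Tr_{k(y)/k(c)}\pd_y(b,\pi)=0$, by (C1),
(C4) and \eqref{eq:null}.
\end{proof}

\begin{constr}\label{c:chi}
Let $g\in\sG(K)$ and $z\in C$. Let $z'$ be the tautological point of
$C\times_k\Spec k(z)$, and let $C_z$ be the connected component containing it,
with function field $K_z$. As $k$ is perfect, $C_z\to C$ is a finite \'etale
morphism of curves. The two projections induce the same identification
$k(z')=k(z)$. Let $\chi_z\in\sG_{-1}(C_z)$ be the pull-back of
$\pd_zg\in\sG_{-1}(k(z))$ by the second projection. By (C3),
\begin{equation}\label{eq:chi}
\pd_{z'}(\{x\}\chi_z)=v_{z'}(x)\,\pd_zg\qquad(x\in K_z^*).
\end{equation}
\end{constr}

\begin{lemma}\label{l:lin}
Let $g_j\in\sF_j(K)$ for $1\le j\le n$, and let $h\in K^*$. If $g_j$ is regular
at $z$ for all $j\ne i$, then in $\sH(k(z))$
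\[
\pd_z(g_1\otimes\dots\otimes g_n,h)
=g_1(z)\otimes\dots\otimes\pd_z(g_i,h)\otimes\dots\otimes g_n(z).
\]
\end{lemma}

\begin{proof}
The uniformizers at $z$ generate $K^*$, so we may assume $v_z(h)=1$. Apply
Construction \ref{c:chi} to $g_i$. By (C4) we may replace $(C,z)$ by $(C_z,z')$.
Both sides depend on $g_i$ only through $h\otimes g_i=\{h\}g_i$. Since
$\{h,-h\}=0$, we may therefore replace $g_i$ by $g_i-\{-h\}\chi_z$, which is
regular at $z$ by \eqref{eq:chi}. Now both sides equal
$g_1(z)\otimes\dots\otimes g_n(z)$ by (C3).
\end{proof}

\section{Relations of Somekawa type and of geometric type}\label{s:rel}

\begin{defn}\label{d:K}
A \emph{datum} $D=(C,h;g_1,\dots,g_n)$ consists of a curve $C$, a function
$h\in k(C)^*$ and sections $g_i\in\sF_i(k(C))$. It is \emph{simple} at $c\in C$
if there is an index $i$ such that $g_j$ is regular at $c$ for all $j\ne i$. In
that case we put
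\begin{equation}\label{eq:theta}
\theta_c(D)=\la g_1(c),\dots,\pd_c(g_i,h),\dots,g_n(c)\ra_{k(c)}\in M.
\end{equation}
If $i$ is not unique, all the $g_j$ are regular at $c$, and for every choice of
$i$ we get $v_c(h)\la g_1(c),\dots,g_n(c)\ra_{k(c)}$. In particular
$\theta_c(D)=0$ for almost all $c$.

A datum is \emph{of Somekawa type} if it is simple at every point. Following
\cite[Def.~5.1]{ky}, $K(k;\sF_1,\dots,\sF_n)$ is the quotient of $M$ by the
elements $\sum_{c\in C}\theta_c(D)$, for $D$ of Somekawa type.
\end{defn}

\begin{prop}\label{p:map}
The surjection $M\to\sH(k)$ given by Lemmas \ref{l:mack} and \ref{l:dm} factors
through $K(k;\sF_1,\dots,\sF_n)$. This defines the map \eqref{eq:main} and shows
that it is onto.
\end{prop}

\begin{proof}
Let $D$ be of Somekawa type. By Lemma \ref{l:lin}, the image of
$\sum_c\theta_c(D)$ is $\sum_c\Tr_{k(c)/k}\pd_c(g_1\otimes\dots\otimes g_n,h)$.
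This is $0$ by (C5) for the sheaf $\sH$.
\end{proof}

\begin{prop}\label{p:geom}
The kernel of $M\to\sH(k)$ is generated by elements of the form
\begin{equation}\label{eq:geom}
\sum_{c\in U}v_c(h)\la g_1(c),\dots,g_n(c)\ra_{k(c)},
\end{equation}
where $C$ is a curve, $h:C\to\P^1$ is finite, $U=h^{-1}(I)$ and
$g_i\in\sF_i(U)$.
\end{prop}

These elements are the relations \emph{of geometric type} of \cite[\S 6]{ky}.

\begin{proof}
Under $M\simeq\sP(k)$, the kernel is $(i_0^*-i_\infty^*)\sP(I)$. The group
$\sP(I)$ is generated by the elements $(\Gamma;a_1,\dots,a_n)$, where
$\Gamma\subset I\times\prod X_i$ is integral, finite and surjective over $I$. Let
$U$ be the normalization of $\Gamma$, with its maps $h:U\to I$ and
$q=(q_i):U\to\prod X_i$. As $k$ is perfect, $U$ is open in a curve $C$. The map
$h$ extends to $C\to\P^1$, and $U=h^{-1}(I)$ because $U$ is finite over $I$. We
have $\Gamma=q\circ{}^th$, so
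\[\Gamma\circ(i_0-i_\infty)=q_*\divi(h).\]
By \eqref{eq:sigma}, $(i_0^*-i_\infty^*)(\Gamma;a_1,\dots,a_n)$ is therefore the
element \eqref{eq:geom} with $g_i=q_i^*a_i$.
\end{proof}

\section{Moving symbols}\label{s:move}

\begin{lemma}\label{l:move}
Let $C$ be a curve with function field $K$, let $z\in C$, and let $W$ be a finite
set of points other than $z$. For every $h\in K^*$ there are $x,u,h'\in K^*$ such
that
\[\{h,x\}=\{h',u\}\quad\text{in }K_2^M(K)\]
and
\begin{itemize}
\item[(i)] $v_z(x)=1$ and $v_z(u)=0$;
\item[(ii)] $x(w)=u(w)=1$ for all $w\in W$;
\item[(iii)] if $h(z)=1$, then $u(z)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Since we may invert $h$ and $h'$ together, we may assume that $e=v_z(h)\ge0$. By
weak approximation, choose $t\in K^*$ with $v_z(t)=-1$ and $v_w(t)>|v_w(h)|$ for
all $w\in W$. Put
\[h'=ht^{e+1},\qquad x=\frac1{1-t},\qquad u=\frac{1-h'}{1-t}.\]
Both $t$ and $h'$ have a simple pole at $z$ and a zero at each point of $W$,
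whence (i) and (ii). If $h(z)=1$, then $e=0$ and $u=(h-t^{-1})/(1-t^{-1})$,
whence (iii). Finally, the Steinberg relations $\{h',1-h'\}=0$ and $\{t,x\}=0$
give $\{h',u\}=\{h',x\}=\{h,x\}$.
\end{proof}

\begin{prop}\label{p:move}
Let $\sG\in\HI_\Nis$, let $C$ be a curve with function field $K$, and let
$g\in\sG(K)$, $h\in K^*$. Let $S$ be a finite set of points of $C$, and let $Z$
be the set of poles of $g$ in $S$. With $C_z$ and $K_z$ as in Construction
\ref{c:chi}, there are $g'\in\sG(K)$ and, for each $z\in Z$, elements
$b_z\in\sG(K_z)$ and $h_z\in K_z^*$, such that
\begin{itemize}
\item[(i)] $\{h\}g=\{h\}g'+\sum_{z\in Z}\Tr_{K_z/K}(\{h_z\}b_z)$;
\item[(ii)] $g'$ is regular on $S$, and $g'(c)=g(c)$ for $c\in S\setminus Z$;
\item[(iii)] $b_z$ is regular at $z'$ and vanishes at all other points above $S$;
if $h(z)=1$, it vanishes at $z'$ as well.
\end{itemize}
\end{prop}

\begin{proof}
For $z\in Z$, apply Lemma \ref{l:move} to the curve $C_z$, the point $z'$, the
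set $W$ of all other points above $S$, and the function $h$. Call the resulting
functions $x_z,u_z,h_z$, and put
\[
b_z=\{u_z\}\chi_z,\qquad a_z=\Tr_{K_z/K}(\{x_z\}\chi_z),\qquad
g'=g-\sum_{z\in Z}a_z.
\]
Then (i) follows from $\{h,x_z\}=\{h_z,u_z\}$ and (C1), and (iii) follows from
Lemma \ref{l:van} a). By the same lemma, $\{x_z\}\chi_z$ vanishes on $W$. Hence
$a_z$ vanishes on $S\setminus\{z\}$ by Lemma \ref{l:van} b), while
$\pd_za_z=\pd_zg$ by (C4) and \eqref{eq:chi}. This gives (ii).
\end{proof}

\section{Main theorem}\label{s:main}

\begin{defn}\label{d:adm}
A datum $D=(C,h;g_1,\dots,g_n)$ is \emph{null} at $c\in C$ if $h(c)=1$ or if some
$g_j$ vanishes at $c$. In that case we put $\theta_c(D)=0$. If $D$ is also simple
at $c$, this agrees with \eqref{eq:theta}, because one entry of that symbol is
then $0$ (see \eqref{eq:null}).

We call $D$ \emph{admissible} if at each point it is simple or null, and we then
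put $\theta(D)=\sum_{c\in C}\theta_c(D)\in M$.
\end{defn}

\begin{prop}\label{p:adm}
If $D$ is admissible, the class of $\theta(D)$ in $K(k;\sF_1,\dots,\sF_n)$ is
zero.
\end{prop}

\begin{proof}
Say that a datum is \emph{$m$-separated} if $g_i$ and $g_j$ have no common pole
whenever $i\le m$ and $j\ne i$. Every datum is $0$-separated, and an
$n$-separated datum is of Somekawa type. So it suffices to prove, for
$1\le m\le n$, that if $D$ is admissible and $(m-1)$-separated, then $\theta(D)$
is a finite sum of values of $\theta$ on admissible $m$-separated data.

Let $S$ be the set of all poles of the $g_j$ with $j\ne m$. Apply Proposition
\ref{p:move} to $g=g_m$, $h$ and $S$, and form the data
\begin{align*}
D'&=(C,h;g_1,\dots,g_{m-1},g',g_{m+1},\dots,g_n),\\
D_z&=(C_z,h_z;g_1,\dots,g_{m-1},b_z,g_{m+1},\dots,g_n)\qquad(z\in Z),
\end{align*}
where in $D_z$ the $g_j$ are pulled back to $C_z$. The poles of a pull-back lie
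above the poles of the original section, and the new $m$-th entries are regular
above $S$. Hence $D'$ and the $D_z$ are $m$-separated.

Let $c\in C$. We claim that $D'$ is simple or null at $c$, that each $D_z$ is
simple or null at each $y\in C_z$ above $c$, and that
\begin{equation}\label{eq:local}
\theta_c(D)=\theta_c(D')+\sum_{z\in Z}\sum_{y\mapsto c}\theta_y(D_z).
\end{equation}

\emph{Case 1: $c\notin S$.} The $g_j$ with $j\ne m$ are regular at $c$, so all
our data are simple at the points in question, with $i=m$. By Proposition
\ref{p:move} (i) and (C4),
\[
\pd_c(g_m,h)=\pd_c(g',h)
+\sum_{z\in Z}\sum_{y\mapsto c}\Tr_{k(y)/k(c)}\pd_y(b_z,h_z).
\]
Now \eqref{eq:local} follows from the projection formula \eqref{eq:proj}.

\emph{Case 2: $c\in S\setminus Z$.} By Proposition \ref{p:move} (ii), $g_m$ and
$g'$ are regular at $c$ and have the same value there. So $D'$ is simple or null
at $c$, like $D$, and $\theta_c(D')=\theta_c(D)$. By Proposition \ref{p:move}
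(iii), each $D_z$ is null above $c$.

\emph{Case 3: $c\in Z$.} Here $c$ is a pole of $g_m$ and of another section, so
$D$ is not simple at $c$ and must be null. Thus either some $g_j$ with $j\ne m$
vanishes at $c$, or $h(c)=1$. In the first case, this $g_j$ makes $D'$ null at
$c$ and each $D_z$ null above $c$. In the second case, $D'$ is null at $c$
because its function is still $h$, and each $b_z$ vanishes above $c$ by
Proposition \ref{p:move} (iii). In both cases all terms of \eqref{eq:local} are
zero.

The claim is proved. Hence $D'$ and the $D_z$ are admissible, and summing
\eqref{eq:local} over $c$ gives $\theta(D)=\theta(D')+\sum_{z\in Z}\theta(D_z)$.
\end{proof}

\begin{theorem}[Kahn--Yamazaki]\label{t:main}
For every perfect field $k$ and all $\sF_1,\dots,\sF_n\in\HI_\Nis$, the map
\eqref{eq:main} is bijective.
\end{theorem}

\begin{proof}
By Propositions \ref{p:map} and \ref{p:geom}, it remains to see that every
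element \eqref{eq:geom} is zero in $K(k;\sF_1,\dots,\sF_n)$. The corresponding
datum $D=(C,h;g_1,\dots,g_n)$ is simple on $U$, where all the $g_i$ are regular,
and null outside $U$, where $h=1$. So $D$ is admissible and \eqref{eq:geom}
equals $\theta(D)$. We conclude by Proposition \ref{p:adm}.
\end{proof}

\end{document}
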